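\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\W}[1]{L^{2,w}_{#1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Open four-manifolds without instantons]{Open four-manifolds without instantons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang-Mills theory, instanton, infinite connected sum, generic metric}
\subjclass[2020]{53C07}

\begin{abstract}
Tsukamoto found complete Riemannian four-manifolds on which every $SU(2)$ instanton is flat.
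We give a short proof of his theorem, which also removes two of its hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Taubes \cite{Taubes}, every closed oriented Riemannian $4$-manifold carries a non-flat instanton.
Here an \emph{instanton} is a smooth anti-self-dual (ASD) connection with square integrable curvature on an $SU(2)$-bundle.
Tsukamoto \cite{Tsukamoto} showed that ``closed'' cannot be weakened to ``complete''.

\begin{theorem}[Tsukamoto]\label{thm: intro}
The infinite connected sum $(\mathbb{C}P^2)^{\sharp\Z}$ has a complete Riemannian metric for which every instanton is flat.
\end{theorem}

His main result \cite[Theorem 2.1]{Tsukamoto} is more precise.
It treats $Y^{\sharp\Z}$ for every closed simply-connected $Y$ with $b_+(Y)\geq 1$ and $b_-(Y)=0$.
Given a periodic metric with sufficiently long necks, it removes all non-flat instantons by changing the metric on a compact set.
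We give a much shorter proof of this result.
The proof needs neither $b_-(Y)=0$ nor long necks; see Theorem \ref{thm: main}.

The reason behind the theorem is the one given in \cite{Tsukamoto}.
Instantons of charge $k$ have expected dimension $8k-3(1-b_1+b_+)$, and here $b_+=\infty$.
The work lies in finding function spaces which contain every instanton and in which this count makes sense.
This is where most of the simplification takes place.

\begin{remark}[Earlier work]
The only previous proof we know is Tsukamoto's, and we keep his plan: show that the linearized equation has index $-\infty$, perturb the metric as in Freed-Uhlenbeck \cite{FU}, and apply Baire's theorem.
Several other ingredients are also borrowed.
The use of the Chern-Simons functional to prove decay is standard \cite[Section 7.3]{DK}.
Gauge groups defined by a weighted norm of the derivative occur in the work of Taubes \cite{Taubes periodic} on periodic ends and of Kato \cite{Kato} on tree-like ends.
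The use of Stokes' theorem at the end of Section \ref{subsec: cokernel} is as in \cite[Proposition 1.1]{Kato}.
Section \ref{subsec: local} is an elementary version of the transversality theory for semi-Fredholm maps of Quinn \cite{Quinn} and Henry \cite[Chapter 5]{Henry}.
\end{remark}

\section{Infinite connected sum}

\subsection{Construction}

We use the manifolds and metrics of \cite{Tsukamoto}.
Let $Y$ be a closed, simply-connected, oriented $4$-manifold, and let $\hat Y$ be the complement of two points.
Fix a metric on $\hat Y$ and a smooth proper function $p:\hat Y\to\R$ such that $\{p<-1\}$ and $\{p>1\}$ are the oriented Riemannian products $(-\infty,-1)\times S^3$ and $(1,\infty)\times S^3$, with $p$ as first coordinate.
Let $T>2$.
Take a copy of $\{|p|<T-1\}$ for each $n\in\Z$, and identify $(t,\theta)\in(1,T-1)\times S^3$ in the $n$-th copy with $(t-T,\theta)$ in the next.
The result is a simply-connected oriented manifold $X=Y^{\sharp\Z}$ with a complete metric $g_0$.
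Define $q:X\to\R$ by $q=p+nT$ on the $n$-th copy.
The shift $\tau:X\to X$ is an orientation preserving isometry, and $q\circ\tau=q+T$.

Fix $\ell\in(T/2,T-1)$ and set $Z_n:=\{|q-nT|\leq \ell\}=\tau^n(Z_0)$.
Each $Z_n$ is diffeomorphic to $Y$ with two open balls removed, and the interiors of the $Z_n$ cover $X$.
The \emph{neck} $Z_n\cap Z_{n+1}$ is the product of an interval and $S^3$, and $Z_n\cap Z_m=\emptyset$ for $|n-m|\geq2$.
Fix a base point $x_0\in Z_0$.

\subsection{Statement of the main theorem}

Let $B\subset X$ be any closed coordinate ball.
Let $\cT$ be the separable Fr\'echet space of smooth symmetric $2$-tensors supported in $B$.
The Riemannian metrics in $g_0+\cT$ form a non-empty open subset $\cG$.
They are all complete.

\begin{theorem}\label{thm: main}
Suppose $b_+(Y)\geq1$, and let $T>2$ be arbitrary.
The metrics $g\in\cG$ which admit a non-flat instanton form a set of first category in $\cG$.
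In particular $X$ has a complete metric $g$ with the following properties.

\noindent (a) $g=g_0$ outside the compact set $B$.

\noindent (b) Every $g$-ASD connection $A$ on an $SU(2)$-bundle over $X$ with $\int_X|F_A|_g^2\,d\vol_g<\infty$ is flat.
\end{theorem}

This contains \cite[Theorem 2.1]{Tsukamoto}, and the case $Y=\mathbb{C}P^2$ gives Theorem \ref{thm: intro}.

\subsection{Ideas of the proof of Theorem \ref{thm: main}}

We depart from \cite{Tsukamoto} in three ways.

(i) We impose no Coulomb condition, and estimate $1$-forms modulo exact forms.
The Poincar\'e lemma on the pieces $Z_n$ bounds $a$ by $da$, and Stokes' theorem bounds $da$ by $d^+a$.
This replaces the spectral analysis on $S^3$, the analysis on $\R\times S^3$ and $\hat Y$, and the stretching of the necks.

(ii) We use a weight of linear growth.
It grows fast enough to keep infinitesimal gauge transformations bounded, but it becomes constant under translation to infinity.
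Translating one closed $2$-form of positive square then shows that the cokernel is infinite dimensional.
This replaces Atiyah's $\Gamma$-index theorem and the study of the adjoint operator.

(iii) If the kernel has dimension $k$, we let the metric vary in a suitable $(k+1)$-dimensional family.
The parameters at which a nearby instanton exists form a Lipschitz image of a subset of $\R^k$, so they have measure zero.
This replaces the Sard-Smale theorem and Floer's function space.
The argument also covers reducible instantons.

\textbf{Organization of the paper:}
Section \ref{sec: prelim} states the classical results we quote and defines the function spaces.
Section \ref{sec: decay} shows that these spaces contain every instanton.
Section \ref{sec: linear} carries out (i) and (ii), and Section \ref{sec: moduli} carries out (iii).
Section \ref{sec: proof} finishes the proof.

\section{Some preliminaries}\label{sec: prelim}

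We write $L^2_k$ for the usual Sobolev spaces.
Constants $C$ are independent of $n$ and of the section being estimated.

\subsection{Classical results}

Besides textbook functional analysis and elliptic theory, we use three facts.

\begin{fact}[{Uhlenbeck \cite{Uhlenbeck}; see \cite[Section 2.3]{DK}, \cite[Chapter 8]{FU}}]\label{fact: U}
Let $D$ be a sufficiently small geodesic ball in an oriented Riemannian $4$-manifold, and let $2D$ be the concentric ball of twice the radius.
There are $\varepsilon,C>0$ such that every ASD $SU(2)$-connection $A$ over $2D$ with $\norm{F_A}_{L^2(2D)}\leq\varepsilon$ has a connection matrix $b$ over $D$ with
$\norm{b}_{C^3(D)}+\sup_D|F_A|\leq C\norm{F_A}_{L^2(2D)}$.
\end{fact}

\begin{fact}[{Hodge theory with boundary; see \cite[Chapter 5, Section 9]{Taylor}}]\label{fact: P}
Let $Z$ be a compact Riemannian manifold with boundary such that $H^1(Z;\R)=0$.
There is a bounded linear map $a\mapsto f$ from $1$-forms in $L^2_3(Z)$ to functions in $L^2_4(Z)$ with
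$\norm{a-df}_{L^2_3(Z)}\leq C\norm{da}_{L^2_2(Z)}$.
\end{fact}

(Here $f$ solves the Neumann problem which makes $a-df$ co-closed with zero normal component.)

\begin{fact}[Unique continuation]\label{fact: UC}
Let $M$ be a connected oriented Riemannian $4$-manifold, not necessarily compact.

\noindent (i) Let $A$ be a smooth metric connection on a Euclidean bundle $V$ over $M$.
If a self-dual or anti-self-dual $V$-valued $2$-form $\phi$ satisfies $d_A\phi=0$ and vanishes on a non-empty open set, then $\phi=0$.

\noindent (ii) Let $M$ be simply-connected, and let $A$ be a non-flat ASD connection on an $SU(2)$-bundle $E$.
If $\ad E$ has a non-zero parallel section over some non-empty open set, then it has one over $M$.
\end{fact}

Part (i) is Aronszajn's theorem \cite{Aronszajn} for the equation $(d_Ad_A^*+d_A^*d_A)\phi=0$.
Part (ii) is \cite[Lemma (4.3.21)]{DK}; see also \cite[Lemma 2]{Froyshov}.

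\subsection{Function spaces}

A smooth metric connection $\Theta$ on a bundle over $X$ is called \emph{adapted} if, outside a compact set, it is the product connection of some trivialization.
Set
\[ w:=\sqrt{1+q^2}. \]
Then $|dw|$ is bounded, and $w$ is comparable to $1+|n|$ on $Z_n$.
Let $V$ be a Euclidean bundle with an adapted connection $\Theta$.
Let $\W k$ be the Hilbert space of $V$-valued forms (of a given degree) for which
\[ \norm{u}_k^2:=\sum_{j=0}^k\int_Xw^2|\nabla_\Theta^ju|^2\,d\vol<\infty . \]
Compactly supported smooth forms are dense in it.
All metrics in $\cG$ define equivalent norms.
For infinitesimal gauge transformations we use
\[ \cR=\cR(V):=\{\xi\in L^2_{4,\mathrm{loc}}(X,V)\mid \xi(x_0)=0,\ d_\Theta\xi\in\W3\},\qquad \norm{\xi}_\cR:=\norm{d_\Theta\xi}_3 .\]

\begin{lemma}\label{lem: spaces}
(i) $\sup_n\norm{\xi}_{L^2_4(Z_n)}\leq C\norm{\xi}_\cR$. In particular $\cR$ is complete.

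\noindent (ii) Pointwise multiplication gives bounded maps
\[ \W3\times\W k\to\W k\quad(0\leq k\leq3),\qquad \W3\times\cR\to\W3,\qquad \cR\times\cR\to\cR .\]

\noindent (iii) Multiplication by a fixed $b\in\W3$ is compact as a map $\W3\to\W2$ and as a map $\cR\to\W3$.
The inclusion of $\W3$ in the unweighted space $L^2$ is compact.
\end{lemma}

\begin{proof}
Since $|d|\xi||\leq|d_\Theta\xi|$ and $L^2_3(Z_n)\subset C^0(Z_n)$, we have
\[ \sup_X|\xi|\leq C\sum_n\norm{d_\Theta\xi}_{L^2_3(Z_n)}\leq C\Bigl(\sum_n(1+|n|)^{-2}\Bigr)^{1/2}\norm{d_\Theta\xi}_3 .\]
This proves (i).
Part (ii) follows from (i) and the Sobolev multiplication $L^2_3\times L^2_k\to L^2_k$ on each $Z_n$.
If $b$ is smooth and compactly supported, the two multiplication operators are compact by Rellich's lemma.
By (ii), those of a general $b$ are norm limits of these.
The last assertion follows from Rellich's lemma because $w\to\infty$ at infinity.
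\end{proof}

By (ii), replacing $\Theta$ with a connection in $\Theta+\W3$ changes the norms $\norm{\cdot}_k$ $(k\leq3)$ to equivalent ones.

\section{Decay estimate of instantons}\label{sec: decay}

\begin{proposition}\label{prop: decay}
Let $g\in\cG$, and let $A$ be a $g$-instanton on an $SU(2)$-bundle $E$.
Then $A-\Theta\in\W3$ for some adapted $SU(2)$-connection $\Theta$ on $E$.
\end{proposition}

\begin{proof}
It suffices to trivialize $E$ near each end so that the connection matrix decays exponentially in $C^3$.
We treat the end $q\to+\infty$; the other is handled in the same way.
For large $n$ set
\[ J_n:=\int_{q>(n+1/2)T}|F_A|^2\,d\vol,\qquad \varepsilon_n:=(J_{n-R}-J_{n+R})^{1/2}. \]
The integer $R$ is independent of $n$, and is taken large enough for the estimates of Step 1.
Note that $\varepsilon_n\to0$.

\textbf{Step 1}: We find a trivialization near the end whose connection matrix $b$ satisfies
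\begin{equation}\label{eq: gauge}
 \norm{b}_{C^3(Z_n)}\leq C\varepsilon_n .
\end{equation}
Regard $E$ as a quaternionic line bundle, so that a trivialization is a unit section.
Choose finitely many convex balls $D_i$ in $(X,g_0)$, as in Fact \ref{fact: U}, whose translates $D_{i,n}:=\tau^n(D_i)$ cover $X$.
Choose a path $\gamma$ from $x_0$ to $\tau(x_0)$, and paths $\gamma_i$ from $x_0$ to the centers of the $D_i$.
Let $\gamma_{i,n}$ be the path which follows $\gamma,\tau\gamma,\dots,\tau^{n-1}\gamma$ and then $\tau^n\gamma_i$.

For large $n$, Fact \ref{fact: U} gives a unit section $\psi_{i,n}$ over $D_{i,n}$ whose connection matrix $b_{i,n}$ is $O(\varepsilon_n)$ in $C^3$.
Fix a unit vector in $E_{x_0}$.
After multiplying $\psi_{i,n}$ by a constant, we may assume that its value at the center is the parallel transport of this vector along $\gamma_{i,n}$.

Suppose that $D_{i,n}$ meets $D_{j,m}$, and write $\psi_{j,m}=\psi_{i,n}u$ on the intersection.
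Choose a point $z$ in each such intersection, compatibly with $\tau$.
Continue $\gamma_{i,n}$ and $\gamma_{j,m}$ radially to $z$, and cancel the translates of $\gamma$ common to both.
This gives a loop, and \emph{only finitely many loops arise up to translation}.
Since $X$ is simply-connected, our loop therefore bounds a disc of bounded area lying within a bounded distance of $Z_n$.
On this disc $|F_A|=O(\varepsilon_n)$ by Fact \ref{fact: U}, so the holonomy of the loop is $1+O(\varepsilon_n)$.
Parallel transport along the two radial segments is also $1+O(\varepsilon_n)$ in the frames $\psi_{i,n}$ and $\psi_{j,m}$.
Hence $u(z)=1+O(\varepsilon_n)$.
The equation $du=ub_{j,m}-b_{i,n}u$ now gives $\norm{u-1}_{C^4}=O(\varepsilon_n)$ on the convex set $D_{i,n}\cap D_{j,m}$.

Take a $\tau$-periodic partition of unity $\{\chi_{j,m}\}$ subordinate to the balls, and set $\psi:=\sum\chi_{j,m}\psi_{j,m}$ near the end.
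On $D_{i,n}$ we have $\psi=\psi_{i,n}v$ with $\norm{v-1}_{C^4}=O(\varepsilon_n)$.
So $\psi$ has no zeros for $q\gg1$, and the unit section $\psi/|\psi|$ satisfies (\ref{eq: gauge}).

\textbf{Step 2}: Since $A$ is ASD,
\[ |F_A|^2d\vol=\mathrm{tr}(F_A\wedge F_A)=d\,\mathrm{tr}\bigl(b\wedge db+\tfrac23b^3\bigr).\]
Integrate between the spheres $q=(n+1/2)T$ and $q=(m+1/2)T$, and let $m\to\infty$.
By (\ref{eq: gauge}),
\[ J_{n+R}\leq J_n\leq C\varepsilon_n^2=C(J_{n-R}-J_{n+R}). \]
Thus $J_{n+R}\leq\frac{C}{C+1}J_{n-R}$ for all large $n$.
So $J_n$ and $\varepsilon_n$ decay exponentially, and by (\ref{eq: gauge}) so does $b$.
\end{proof}

\section{Linear theory}\label{sec: linear}

In this section $g\in\cG$ is fixed, and self-duality and norms refer to $g$.
Let $V\neq0$ be a Euclidean bundle with an adapted connection $\Theta$, and let $A\in\Theta+\W3$ be a smooth metric ASD connection on $V$.
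We will take $V$ to be $\ad E$ or the trivial real line bundle.
We study the complex
\[ \cR(V)\xrightarrow{\ d_A\ }\W3(\Lambda^1\otimes V)\xrightarrow{\ d_A^+\ }\W2(\Lambda^+\otimes V). \]
The first map differs from the isometry $d_\Theta$ by a compact operator (Lemma \ref{lem: spaces}), so its image is closed.
It is injective, since a parallel section vanishing at $x_0$ is zero.
Let $S$ be the orthogonal complement of its image in the Hilbert space $\W3$:
\begin{equation}\label{eq: slice}
 \W3(\Lambda^1\otimes V)=d_A\cR\oplus S .
\end{equation}

\subsection{The image of $d_A^+$ is closed}

We begin with real-valued forms.

\begin{lemma}\label{lem: scalar}
There is a bounded linear map $G:\W3(\Lambda^1)\to\cR(\R)$ such that
\[ \norm{a-dGa}_3\leq C(\norm{d^+a}_2+\norm{a}_{L^2}). \]
\end{lemma}

\begin{proof}
By Fact \ref{fact: P} we can write $a=df_n+c_n$ on $Z_n$, with $\norm{c_n}_{L^2_3(Z_n)}\leq C\norm{da}_{L^2_2(Z_n)}$.
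Working outwards from $n=0$, add constants to the $f_n$ so that $f_{n+1}-f_n$ has mean zero on the neck $Z_n\cap Z_{n+1}$.
On this neck the Poincar\'e inequality gives
\[ \norm{f_{n+1}-f_n}_{L^2_4}\leq C\norm{c_{n+1}-c_n}_{L^2_3}. \]
Take a periodic partition of unity $\{\chi_n\}$ subordinate to the interiors of the $Z_n$.
Set $f:=\sum\chi_nf_n$ and $Ga:=f-f(x_0)$.
Then $a-df=\sum\chi_nc_n-\sum f_nd\chi_n$.
The last sum equals $(f_{n+1}-f_n)d\chi_{n+1}$ on $Z_n\cap Z_{n+1}$ and vanishes off the necks.
Squaring the local estimates and summing with the weights $(1+|n|)^2$, we obtain
\begin{equation}\label{eq: poincare}
 \norm{a-dGa}_3\leq C\norm{da}_2 .
\end{equation}
In particular $G$ is bounded.

It remains to estimate $\omega:=da$.
We have $d\omega^-=-d\omega^+$, and $d$ has injective symbol on anti-self-dual forms.
Apply the interior elliptic estimate for $Z_n\subset Z_{n-1}\cup Z_n\cup Z_{n+1}$ and sum as before. This gives
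\begin{equation}\label{eq: elliptic}
 \norm{\omega}_2\leq C(\norm{\omega^+}_2+\norm{\omega}_0).
\end{equation}
By Stokes' theorem and the density of compactly supported forms,
\[ \norm{\omega^-}_0^2-\norm{\omega^+}_0^2=-\int_Xw^2\omega\wedge\omega=\int_X2w\,dw\wedge a\wedge\omega\leq C\norm{a}_{L^2}\norm{\omega}_0 ,\]
where we used that $|dw|$ is bounded.
Hence $\norm{\omega}_0\leq C(\norm{\omega^+}_0+\norm{a}_{L^2})$.
Combine this with (\ref{eq: poincare}) and (\ref{eq: elliptic}).
\end{proof}

\begin{proposition}\label{prop: closed}
The kernel of $d_A^+|_S$ is finite dimensional, and $d_A^+(S)=d_A^+(\W3)$ is closed in $\W2$.
\end{proposition}

\begin{proof}
The two images agree by (\ref{eq: slice}), because $d_A^+d_A=0$.

Choose an isometric bundle embedding $\iota:V\to X\times\R^N$ which is $\Theta$-parallel outside a compact set.
(Take $\iota=(\beta_jt_j)_j$, where the $t_j$ are finitely many local orthogonal trivializations, one of which is a $\Theta$-parallel trivialization near infinity, and the $\beta_j$ are cut-off functions with $\sum\beta_j^2=1$, all but one compactly supported.)
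Then $\iota^*\iota=1$, and $\nabla_A\iota$ and $\nabla_A\iota^*$ belong to $\W3$.
For $a\in S$ set $\xi:=\iota^*G\iota a\in\cR(V)$, where $G$ acts on each of the $N$ components.
We have
\begin{align*}
 a-d_A\xi&=\iota^*(\iota a-dG\iota a)-(\nabla_A\iota^*)G\iota a,\\
 d^+(\iota a)&=\iota\, d_A^+a+(\nabla_A\iota\wedge a)^+ .
\end{align*}
Since $a$ is orthogonal to $d_A\xi$, we have $\norm{a}_3\leq\norm{a-d_A\xi}_3$. So Lemma \ref{lem: scalar} gives
\[ \norm{a}_3\leq C\bigl(\norm{d_A^+a}_2+\norm{a}_{L^2}+\norm{\nabla_A\iota\wedge a}_2+\norm{(\nabla_A\iota^*)G\iota a}_3\bigr). \]
By Lemma \ref{lem: spaces} (iii), each of the last three terms is the norm of a compact operator applied to $a$.
An operator which is bounded below modulo compact operators has finite dimensional kernel and closed image.
\end{proof}

\subsection{The cokernel of $d_A^+$ is infinite dimensional}\label{subsec: cokernel}

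\begin{proposition}\label{prop: cokernel}
If $b_+(Y)\geq1$, then $d_A^+(\W3)$ has infinite codimension in $\W2(\Lambda^+\otimes V)$.
\end{proposition}

\begin{proof}
Take a closed $2$-form on $Y$ with positive square.
After subtracting an exact form, it vanishes near the two balls removed to form $Z_0$.
This gives a closed $2$-form $\sigma$ on $X$, supported in $Z_0$, with $\int_X\sigma\wedge\sigma>0$.
Let $e$ be a $\Theta$-parallel unit section of $V$ over $\{q\gg1\}$.
For large $n$ set
\[ w_n:=w(\tau^nx_0),\qquad \sigma_n:=w_n^{-1}\,(\tau^{-n})^*\sigma\otimes e .\]
The forms $\sigma_n^+$ are bounded in $\W2$ and their supports go to infinity, so they tend weakly to $0$.

Suppose that the closed subspace $d_A^+(\W3)$ has finite codimension.
Then the component of $\sigma_n^+$ orthogonal to it tends to $0$ in norm.
By the open mapping theorem there is a bounded sequence $a_n\in\W3$ with $\norm{d_A^+a_n-\sigma_n^+}_2\to0$.
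We translate back, and consider the real $1$-forms
\[ \alpha_n:=w_n\,(\tau^n)^*\langle a_n,e\rangle . \]
Each compact set $L\subset X$ lies in the domain of $\alpha_n$ for large $n$.
Moreover $(w\circ\tau^n)/w_n\to1$ and $|A-\Theta|\circ\tau^n\to0$ uniformly on $L$.
Therefore, now with respect to the periodic metric $g_0$,
\[ \limsup_{n\to\infty}\norm{\alpha_n}_{L^2_1(L)}\leq\sup_n\norm{a_n}_3,\qquad d^+\alpha_n\to\sigma^+\ \text{ in }L^2(L). \]
The first bound is independent of $L$.
So a subsequence of $\alpha_n$ converges weakly on compact sets to some $\alpha\in L^2_1(X)$ with $d^+\alpha=\sigma^+$.
Then $\sigma-d\alpha$ is anti-self-dual.
Since compactly supported smooth forms are dense in $L^2_1(X)$, Stokes' theorem gives
\[ 0\geq\int_X(\sigma-d\alpha)\wedge(\sigma-d\alpha)=\int_X\sigma\wedge\sigma>0, \]
which is absurd.
\end{proof}

\section{Moduli theory}\label{sec: moduli}

Assume $b_+(Y)\geq1$.
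Let $\Theta$ be an adapted connection on an $SU(2)$-bundle $E$, and set $\mathcal{A}:=\Theta+\W3(\Lambda^1\otimes\ad E)$.
Throughout this section we fix $g\in\cG$ and a smooth non-flat $g$-ASD connection $A\in\mathcal{A}$.

\subsection{Metric perturbation}

For a metric $g'$ write $\Pi_{g'}:=\frac12(1+*_{g'})$ on $2$-forms.
A variation $\nu\in\cT$ of the metric $g$ defines a bundle map
\[ \mu_\nu:=\Pi_g\circ\frac{d}{dt}\Big|_{t=0}\Pi_{g+t\nu}:\Lambda^-\to\Lambda^+ .\]
It depends pointwise and linearly on $\nu$, and at an interior point of $B$ it can take any value.
Indeed, if $\nu=\mathrm{diag}(-1,-1,1,1)$ in an oriented orthonormal frame, then $\mu_\nu$ sends $e^{12}-e^{34}$ to $e^{12}+e^{34}$ and kills its orthogonal complement in $\Lambda^-$.
As the frame varies, these maps span $\mathrm{Hom}(\Lambda^-,\Lambda^+)$.

\begin{lemma}\label{lem: perturbation}
The linear map $\cT\to\W2/d_A^+(\W3)$, $\nu\mapsto[\mu_\nu(F_A)]$, has infinite rank.
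\end{lemma}

\begin{proof}
For $V=\ad E$ or $V=\R$, let $\mathcal{H}(V)$ be the space of bounded linear functionals on $\W2(\Lambda^+\otimes V)$ which vanish on the image of $d_A^+$ (of $d^+$, if $V=\R$).
It is infinite dimensional by Propositions \ref{prop: closed} and \ref{prop: cokernel}.
An element of $\mathcal{H}(V)$ is determined by its values on compactly supported smooth forms.
It is thus a distributional self-dual form $\eta$ with $d_A\eta=0$, and $\eta$ is smooth by elliptic regularity.

If $\eta\in\mathcal{H}(\ad E)$ satisfies $\int\langle\eta,\mu_\nu(F_A)\rangle\,d\vol=0$ for all $\nu\in\cT$, then at each interior point of $B$
\begin{equation}\label{eq: orthogonal}
 \text{$F_A:\Lambda^-\to\ad E$ and $\eta:\Lambda^+\to\ad E$ have orthogonal images.}
\end{equation}
If the rank in question were finite, (\ref{eq: orthogonal}) would hold on a subspace of finite codimension in $\mathcal{H}(\ad E)$.
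So it is enough to find an infinite dimensional subspace in which only $\eta=0$ satisfies (\ref{eq: orthogonal}).
By Fact \ref{fact: UC} (i), $F_A$ and every non-zero element of $\mathcal{H}(V)$ are non-zero on dense open sets.

\textbf{Case 1}: $\ad E$ has a parallel unit section $s$.
Then $[F_A,s]=0$, so $F_A=\omega\otimes s$ for a real $2$-form $\omega$.
The map $\phi\mapsto\langle\phi,s\rangle$ intertwines $d_A^+$ and $d^+$.
It is bounded on $\W2$ and $\W3$, as one sees by computing the norms with $\nabla_A$.
Hence $\mathcal{H}(\R)\otimes s\subset\mathcal{H}(\ad E)$.
For $\eta=\zeta\otimes s$, condition (\ref{eq: orthogonal}) says that $|\omega||\zeta|=0$ on $B$, and this forces $\zeta=0$.
So $\mathcal{H}(\R)\otimes s$ is the required subspace.

\textbf{Case 2}: $\ad E$ has no parallel unit section.
Here the whole of $\mathcal{H}(\ad E)$ will do, by the argument of Freed-Uhlenbeck (\cite{FU}, \cite[Lemma (4.3.25)]{DK}).
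Suppose that $\eta\neq0$ satisfies (\ref{eq: orthogonal}).
Since $\ad E$ has rank $3$, one of $F_A$ and $\eta$ has rank exactly $1$ on some small ball in $B$.
Write it there as $\omega\otimes s$, with $|s|=1$ and $\omega$ nowhere zero.
It is $d_A$-closed, so $d\omega\otimes s+\omega\wedge d_As=0$.
As $\langle d_As,s\rangle=0$, this gives $\omega\wedge d_As=0$.
Exterior multiplication by a non-zero self-dual or anti-self-dual form is injective on $1$-forms.
Hence $d_As=0$ on the ball, and Fact \ref{fact: UC} (ii) contradicts the assumption of Case 2.
\end{proof}

\subsection{Nearby instantons}\label{subsec: local}

\begin{proposition}\label{prop: local}
There are open neighborhoods $\mathcal{V}\subset\mathcal{A}$ of $A$ and $\mathcal{U}\subset\cG$ of $g$ such that
\[ \{g'\in\mathcal{U}\mid \text{some connection in $\mathcal{V}$ is $g'$-ASD}\} \]
is nowhere dense in $\cG$.
\end{proposition}

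\begin{proof}
\textbf{Step 1}: \emph{A Lipschitz estimate.}
Let $S$ be as in (\ref{eq: slice}), with $V=\ad E$.
Let $K$ be the kernel of $d_A^+|_S$, and let $\kappa:S\to K$ be the orthogonal projection.
By Proposition \ref{prop: closed} and Lemma \ref{lem: perturbation}, there is a subspace $P\subset\cT$ with
\[ \dim P=\dim K+1<\infty \]
on which $\nu\mapsto[\mu_\nu(F_A)]$ is injective.
Fix a norm on $P$.
For $g'$ near $g$ and small $(a,\nu)\in S\oplus P$ set
\[ \Psi_{g'}(a,\nu):=\bigl(\Pi_g\Pi_{g'+\nu}F_{A+a},\ \kappa a\bigr)\in\W2(\Lambda^+\otimes\ad E)\oplus K .\]
Here $F_{A+a}=F_A+d_Aa+a\wedge a$, and the metric varies only over $B$.
So $\Psi_{g'}$ is smooth, and its derivative is continuous in $(a,\nu,g')$ for the operator norm.
The derivative of $\Psi_g$ at the origin is
\[ \mathcal{L}(a,\nu)=(d_A^+a+\mu_\nu(F_A),\ \kappa a). \]
It is injective by the choice of $P$.
Its image is closed by Proposition \ref{prop: closed}, since $P$ and $K$ are finite dimensional.
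Hence $\norm{\mathcal{L}z}\geq2c\norm{z}$ for some $c>0$.

Choose $r>0$ and an open neighborhood $\mathcal{U}$ of $g$ so that, for every $g'\in\mathcal{U}$, the map $\Psi_{g'}$ is defined and satisfies $\norm{d\Psi_{g'}-\mathcal{L}}\leq c$ on the convex set $Q:=\{\norm{a}_3\leq r,\ |\nu|\leq r\}$.
By the mean value inequality, $\norm{\Psi_{g'}(z)-\Psi_{g'}(z')}\geq c\norm{z-z'}$ on $Q$.
In particular, if $(a_i,\nu_i)\in Q$ and $A+a_i$ is $(g'+\nu_i)$-ASD for $i=1,2$, then
\begin{equation}\label{eq: lipschitz}
 c\,|\nu_1-\nu_2|\leq\norm{\kappa a_1-\kappa a_2}_3 .
\end{equation}

\textbf{Step 2}: \emph{Solutions in $A+S$.} Set
\[ \Sigma:=\{g'\in\cG\mid \text{$A+a$ is $g'$-ASD for some $a\in S$ with $\norm{a}_3\leq r$}\}. \]
This set is closed.
Indeed, the closed ball in $S$ is weakly sequentially compact, and weak convergence of $a$ in $\W3$ implies convergence of $F_{A+a}$ in $L^2_{\mathrm{loc}}$.

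Let $g'\in\mathcal{U}$.
By (\ref{eq: lipschitz}), the set $\{\nu\in P\mid |\nu|\leq r,\ g'+\nu\in\Sigma\}$ is the image of a subset of $K$ under a Lipschitz map.
Since $\dim K<\dim P$, it has measure zero in $P$.
So $g'$ is not an interior point of $\Sigma$.
As $\Sigma$ is closed and $\mathcal{U}$ is open, $\Sigma\cap\mathcal{U}$ is nowhere dense.

\textbf{Step 3}: \emph{Gauge fixing.}
By Lemma \ref{lem: spaces}, $\cR(\mathrm{End}\,E)$ is a Banach algebra (without unit) acting on $\W3$.
So the map
\[ \cR(\ad E)\oplus S\to\mathcal{A},\qquad (\xi,a)\mapsto e^\xi(A+a)=A+e^\xi ae^{-\xi}-(d_Ae^\xi)e^{-\xi}, \]
is smooth.
Its derivative at the origin is $(\xi,a)\mapsto a-d_A\xi$, which is an isomorphism by (\ref{eq: slice}) and the injectivity of $d_A$.
By the inverse function theorem, $A$ has an open neighborhood $\mathcal{V}$ in which every connection is gauge equivalent to some $A+a$ with $a\in S$ and $\norm{a}_3\leq r$.
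The set in the statement is then contained in $\Sigma\cap\mathcal{U}$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

Set $X_n:=Z_{-n}\cup\dots\cup Z_n$.
An $SU(2)$-bundle over $X$, trivialized outside the interior of $X_n$, is determined up to isomorphism by its relative second Chern class in $H^4(X_n,\partial X_n;\Z)\cong\Z$.
So there is a countable list of bundles with adapted connections $(E_j,\Theta_j)$ with the following property: every $SU(2)$-bundle with an adapted connection has an isomorphism to some $E_j$ which carries the connection to $\Theta_j$ outside a compact set.
Set $\mathcal{A}_j:=\Theta_j+\W3(\Lambda^1\otimes\ad E_j)$ and
\[ \mathcal{M}_j:=\{(A,g)\in\mathcal{A}_j\times\cG\mid\text{$A$ is smooth, non-flat and $g$-ASD}\}. \]
By Proposition \ref{prop: decay}, every $g\in\cG$ which admits a non-flat instanton lies in the projection of some $\mathcal{M}_j$ to $\cG$.

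By Proposition \ref{prop: local}, each point of $\mathcal{M}_j$ has a neighborhood in $\mathcal{M}_j$ whose projection is nowhere dense.
Countably many of these neighborhoods cover $\mathcal{M}_j$, because $\mathcal{A}_j\times\cG$ is separable and metrizable.
Hence the metrics which admit a non-flat instanton form a set of first category in $\cG$.

Finally, $\cG$ is a non-empty open subset of a completely metrizable space.
By Baire's theorem it contains a metric $g$ outside this set.
This metric is complete and satisfies (a) and (b). \qed

\end{document}
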